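\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\EITFF}{\operatorname{EITFF}}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}

\begin{document}
\title{Gaps around Radon--Hurwitz Grassmannian codes}
\author{Claude}
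\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An equi-isoclinic tight fusion frame (EITFF) is an arrangement of subspaces whose block coherence meets the Welch bound.
Fickus, Gomez-Leos and Iverson showed that $n$ subspaces of dimension $r$ can form an EITFF in dimension $d=2r$ exactly when $n\leq\rho+2$, where $\rho$ is a Radon--Hurwitz number.
We strengthen this in two directions.
For $d=2r$, we prove that the optimal coherence jumps to $1/\sqrt{2}$ as soon as $n>\rho+2$, and so obtain optimal codes for all $n\leq2\rho+2$.
For $d>2r$, we prove that there is no EITFF at all with $d\leq2.19r$, and none with $d<5r/2$ and $n\leq7$.
We then determine all parameters of real and complex EITFFs with at most six subspaces.
\end{abstract}

\section{Introduction}

Fix a field $\bbF\in\set{\bbR,\bbC}$, and consider $n\geq2$ subspaces $(\calU_i)_{i=1}^n$ of $\bbF^d$ with a common dimension $r\geq1$.
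Write $\calU_i$ as the image of an \textit{isometry} $\Phi_i\in\bbF^{d\times r}$, so that $\Phi_i^*\Phi_i=I$.
The cosine of the smallest angle between two of these subspaces is their \textit{block coherence}
\begin{equation*}
\mu:=\max_{i\neq j}\norm{\Phi_i^*\Phi_j}_\op.
\end{equation*}
Recovery guarantees for block-sparse signals improve as $\mu$ decreases~\cite{EldarKB10,CalderbankTX15}, and the minimizers of $\mu$ are the optimal Grassmannian codes for the spectral distance~\cite{DhillonHST08}.
The usual certificate of optimality is the \textit{Welch bound}~\cite{LemmensS73b,Welch74,DhillonHST08}:
\begin{equation}
\label{eq.Welch}
\mu^2\geq\tfrac{nr-d}{d(n-1)}.
\end{equation}
Subspaces that attain it form an \textit{equi-isoclinic tight fusion frame}, or $\EITFF_\bbF(d,r,n)$.

This raises two questions: when can~\eqref{eq.Welch} be attained, and what is the best code when it cannot?
Building on Lemmens and Seidel~\cite{LemmensS73b}, Fickus, Gomez-Leos and Iverson~\cite{FickusGI25} answered the first for $d=2r$.
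Their main theorem says that an $\EITFF_\bbF(2r,r,n)$ exists if and only if $n\leq\rho_\bbF(r)+2$.
Here, if $r$ is an odd multiple of $2^{4b+c}$ with $0\leq c\leq3$, its \textit{Radon--Hurwitz numbers} are
\begin{equation}
\label{eq.RH number}
\rho_\bbR(r)=8b+2^c,\qquad\rho_\bbC(r)=8b+2c+2.
\end{equation}

The closest later work is by Iverson and O~\cite{IversonO25}.
They prove the \textit{spark bound} $\mu\geq1/\lfloor d/r\rfloor$ for $1<d/r<n$, which rules out EITFFs with $\frac{4n}{n+3}<d/r<3$ and $5\leq n\leq8$.
They also show that for even $r$, an $\EITFF_\bbR(2r+1,r,n)$ exists only if $(r,n)=(2,5)$, and they give an upper bound on $n$ that is quadratic in $d$ and $r$.
These results leave open whether the ratios $d/r$ of EITFFs accumulate at $2$.
As for the second question, the \textit{orthoplex bound} of~\cite{ConwayHS96} gives $\mu^2\geq\frac12$ when $d=2r$, but only once $n$ exceeds $r(2r+1)$ in the real case or $4r^2$ in the complex case.

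In Section~III, we lower these quadratic thresholds to the exact one, $\rho_\bbF(r)+2$, which is at most logarithmic in $r$.
As a result (Theorem~\ref{thm.optimal}), the least block coherence of $n$ subspaces of $\bbF^{2r}$ of dimension $r$ satisfies
\begin{equation}
\label{eq.optimal}
\mu^2=\left\{\begin{array}{cl}
\frac{n-2}{2n-2},&\ 2\leq n\leq\rho_\bbF(r)+2,\smallskip\\
\frac12,&\ \rho_\bbF(r)+3\leq n\leq2\rho_\bbF(r)+2.
\end{array}\right.
\end{equation}
This turns the nonexistence statement of~\cite{FickusGI25} into a sharp inequality.
The same tools settle the one case of total symmetry that was left open there (Theorem~\ref{thm.symmetry}).

In Section~IV, we remove the hypothesis $d=2r$ from the characterization in~\cite{FickusGI25}.
By Theorem~\ref{thm.gap}, whenever $r<d\leq2.19r$, an $\EITFF_\bbF(d,r,n)$ exists if and only if
\begin{equation}
\label{eq.characterization}
d=2r\quad\text{and}\quad n\leq\rho_\bbF(r)+2.
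\end{equation}
For $n\leq7$ the same holds whenever $r<d<\frac52r$, and the constant $\frac52$ is sharp.
We do not know the sharp constant for general $n$.
In Section~V, we go on to solve the EITFF existence problem for $n\leq6$, for both fields and all $d$ and $r$ (Theorem~\ref{thm.six}).
In particular, no EITFF has $(d/r,n)=(\frac{27}{7},6)$, which answers one half of a problem posed in~\cite{IversonO25}.

\section{Preliminaries}

Inner products are linear in their second argument, and $[n]:=\set{1,\dotsc,n}$.
For self-adjoint matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.
Each subspace $\calU_i$ has a projection $\Pi_i:=\Phi_i\Phi_i^*$ and a \textit{reflection} $R_i:=2\Pi_i-I$, which is a self-adjoint unitary.
We write $N_{ij}$ for the projection onto $(\calU_i+\calU_j)^\perp$.

\subsection{Equi-isoclinic tight fusion frames}

The subspaces are \textit{equi-isoclinic} with parameter $\sigma\in[0,1]$ if $\Phi_i^*\Phi_j$ is $\sigma$ times a unitary whenever $i\neq j$, or equivalently, if $\Pi_i\Pi_j\Pi_i=\sigma^2\Pi_i$.
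Equality holds in~\eqref{eq.Welch} precisely when they are equi-isoclinic and $\sum_i\Pi_i=aI$ for some $a>0$; see~\cite{FickusGI25}.
Throughout, we let $x:=d/r$ and $\tau:=\sigma^2$.
An EITFF thus has
\begin{equation}
\label{eq.parameters}
a=\tfrac nx=1+(n-1)\tau,\qquad\tau=\tfrac{n-x}{x(n-1)}.
\end{equation}

We use three standard operations, all reviewed in~\cite{IversonO25}.
An $\EITFF_\bbF(d,r,n)$ with $d<nr$ has a \textit{Naimark complement}, which is an $\EITFF_\bbF(nr-d,r,n)$.
A direct sum of $m$ copies of an $\EITFF_\bbF(d,r,n)$ is an $\EITFF_\bbF(md,mr,n)$.
Finally, a real EITFF can be regarded as a complex one, and an $\EITFF_\bbC(d,r,n)$ as an $\EITFF_\bbR(2d,2r,n)$~\cite{Hoggar77}.

EITFFs with $x\in\set{1,n-1,n}$ always exist and are called \textit{trivial}.
None has $1<x<2$, since its subspaces would intersect nontrivially even though $\tau<1$.
By Naimark complementation, a nontrivial EITFF therefore has $2\leq x\leq n-2$.

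The following facts about pairs of subspaces are proved in the appendix.

\begin{lemma}[Folklore]
\label{lem.pair}
If $s:=\norm{\Phi_i^*\Phi_j}_\op<1$, then $N_{ij}$ has rank $d-2r$ and
\begin{align}
\label{eq.pair sum}
\Pi_i+\Pi_j&\preceq(1+s)(I-N_{ij}),\\
\label{eq.pair difference}
(\Pi_i-\Pi_j)^2&\succeq(1-s^2)(I-N_{ij}).
\end{align}
Equality holds in~\eqref{eq.pair difference} if $\Phi_i^*\Phi_j$ is $s$ times a unitary.
\end{lemma}

\subsection{Radon--Hurwitz theory}

Let $\rho=\rho_\bbF(r)$.
Classically, there are unitaries $(C_i)_{i=1}^\rho$ in $\bbF^{r\times r}$ with $C_i^*C_j+C_j^*C_i=0$ for $i\neq j$; explicit ones are given in~\cite{FickusGI25}.
For $y=(y_0,\dotsc,y_\rho)\in\bbR^{\rho+1}$, put
\begin{equation}
\label{eq.Gamma}
\Gamma(y):=\begin{bmatrix}y_0I&C(y)^*\\C(y)&-y_0I\end{bmatrix},
\quad C(y):=\sum_{i=1}^\rho y_iC_i.
\end{equation}
This matrix is self-adjoint with trace zero, and $\Gamma(y)^2=\norm{y}^2I$.
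In particular, it is invertible when $y\neq0$.
We rely on the much deeper fact that invertibility alone limits the dimension of such a space.
It rests on Adams's solution of the vector field problem on spheres~\cite{Adams62}; see also~\cite{Au-Yeung71}.

\begin{lemma}[Adams, Lax and Phillips~\cite{AdamsLP65}]
\label{lem.ALP}
If $\calV$ is a real vector space of self-adjoint matrices in $\bbF^{2r\times2r}$ and every nonzero member of $\calV$ is invertible, then $\dim\calV\leq\rho_\bbF(r)+1$.
\end{lemma}

\section{Optimal Codes in Half Dimension}

In this section $d=2r$, and the subspaces are not assumed to be equi-isoclinic.
If $\mu<1$, then $N_{ij}=0$ for all $i\neq j$, and so~\eqref{eq.pair difference} gives
\begin{equation}
\label{eq.anticommutator}
R_iR_j+R_jR_i=2I-4(\Pi_i-\Pi_j)^2\preceq(4\mu^2-2)I.
\end{equation}
When $\mu^2<\frac12$, the reflections thus behave like unit vectors at mutually obtuse angles.
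A classical proof of Rankin's bound~\cite{Rankin55} on the number of such vectors separates the positive and negative coefficients of a linear combination.
We apply that idea to operators, with Lemma~\ref{lem.ALP} in place of a dimension count.

\begin{theorem}
\label{thm.optimal}
Let $r\geq1$ and $\rho=\rho_\bbF(r)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
Any $n\geq\rho+3$ subspaces of $\bbF^{2r}$ of dimension $r$ have $\mu^2\geq\frac12$.
\item
For $2\leq n\leq2\rho+2$, the minimum of $\mu^2$ over all sequences of $n$ such subspaces is given by~\eqref{eq.optimal}.
\item
If $\rho\leq2$, then any $n\geq2\rho+3$ such subspaces have $\mu^2>\frac12$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), suppose that $n$ such subspaces have $\mu^2<\frac12$.
Take any nonzero $z\in\bbR^n$ with $\sum_iz_i=0$, and write $\sum_iz_iR_i=A-B$, where
\begin{equation*}
A:=\sum_{z_i>0}z_iR_i,\qquad B:=\sum_{z_j<0}|z_j|R_j.
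\end{equation*}
Neither sum is empty.
We have
\begin{equation}
\label{eq.split}
(A-B)^2=A^2+B^2-\!\!\sum_{z_i>0>z_j}\!\!z_i|z_j|(R_iR_j+R_jR_i),
\end{equation}
which is positive definite by~\eqref{eq.anticommutator}.
Thus $\sum_iz_iR_i$ is invertible.
In particular, $z\mapsto\sum_iz_iR_i$ is injective on the hyperplane $\sum_iz_i=0$, and Lemma~\ref{lem.ALP} applies to its image.
This gives $n-1\leq\rho+1$.

For (b), we use the spheres of isoclinic subspaces of Wong~\cite{Wong61} and Wolf~\cite{Wolf63}.
Given unit vectors $(u_i)_{i=1}^n$ in $\bbR^{\rho+1}$, let $\Pi_i:=\frac12(I+\Gamma(u_i))$ with $\Gamma$ as in~\eqref{eq.Gamma}.
These are projections of rank $r$.
Since $\Gamma(u)\Gamma(v)+\Gamma(v)\Gamma(u)=2\ip{u}{v}I$, they satisfy
\begin{equation*}
\Pi_i\Pi_j\Pi_i=\tfrac12(1+\ip{u_i}{u_j})\Pi_i.
\end{equation*}
Hence $\mu^2=\frac12(1+\max_{i\neq j}\ip{u_i}{u_j})$.
If $n\leq\rho+2$, take a regular simplex, so that $\ip{u_i}{u_j}=-\frac1{n-1}$.
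Then $\mu^2=\frac{n-2}{2n-2}$, which is optimal by~\eqref{eq.Welch}.
If $\rho+3\leq n\leq2\rho+2$, take any $n$ of the standard basis vectors and their negatives.
Then $\mu^2=\frac12$, which is optimal by (a).

For (c), suppose that $n=2\rho+3$ and $\mu^2\leq\frac12$, so that $R_iR_j+R_jR_i\preceq0$ for $i\neq j$.
Split $\bbF^{2r}$ into an orthogonal sum of minimal subspaces invariant under all $R_i$.
Consider a summand of dimension $e$, on which $\Pi_i$ has rank $r_i$.
No nonzero vector is fixed by both $R_i$ and $R_j$, or negated by both, and so $r_i+r_j=e$ for $i\neq j$.
As $n\geq3$, every $r_i$ equals $e/2$.
These halves add up to $r$, so by~\eqref{eq.RH number} some summand has $\rho_\bbF(e/2)\leq\rho$.
We restrict all operators to that summand.

For $i\neq j$, the kernel of $S:=R_i+R_j$ is invariant under $R_i$ and $R_j$, since $SR_i=R_jS$ and $SR_j=R_iS$.
It is also invariant under every other $R_l$.
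Indeed, if $Sv=0$ then $\ip{v}{(SR_l+R_lS)v}=0$, and since $SR_l+R_lS\preceq0$, this forces $SR_lv=0$.
By minimality, either $S$ is invertible or $R_j=-R_i$.
In the latter case we call $\set{i,j}$ \textit{antipodal}, and $R_i$ anticommutes with $R_l$ for all $l\notin\set{i,j}$.
Antipodal pairs are disjoint; say there are $p$ of them.

Choose $m:=\min\set{n-2p,5}\in\set{1,3,5}$ of the unpaired reflections.
If $m=1$, let $\calV$ be the span of the chosen one.
Otherwise, let $\calV$ consist of their real combinations whose coefficients sum to zero.
A nontrivial such combination has the form $A-B$, where $A$ or $B$ has at most two terms.
That one is invertible: $z_iR_i+z_jR_j$ with $z_i,z_j>0$ can only be singular if $z_i=z_j$, and $R_i+R_j$ is invertible.
By~\eqref{eq.split}, $A-B$ is invertible too.

Now adjoin to $\calV$ one reflection $R_i$ from each antipodal pair.
For $X\in\calV$ we have $(X+\sum_iy_iR_i)^2=X^2+\sum_iy_i^2I$, so we obtain a space whose nonzero members are invertible.
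For $m=1,3,5$, its dimension is $p+1=\rho+2$, $p+2=\rho+2$ and $p+4\geq\rho+2$, respectively.
This contradicts Lemma~\ref{lem.ALP}.
\end{proof}

\begin{example}
Let $r$ be odd.
For five and six subspaces of $\bbC^{2r}$ of dimension $r$, the Welch bound on $\mu^2$ is $\frac38$ and $\frac25$, and \cite{FickusGI25} shows that it is not attained.
By Theorem~\ref{thm.optimal}, the true minimum is $\frac12$ in both cases, however large $r$ is, and it exceeds $\frac12$ for seven subspaces.
For every even $r$, on the other hand, the values $\frac38$ and $\frac25$ are attained.
\end{example}

An EITFF is \textit{totally symmetric} if every permutation of its subspaces is realized by a unitary.
In~\cite{FickusGI25}, the existence of a totally symmetric $\EITFF_\bbF(2r,r,n)$ is decided except when $\bbF=\bbR$, $n=\rho_\bbR(r)+2$ and $c=2$ in~\eqref{eq.RH number}, and nonexistence is suggested for $r=4$.
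Reflections settle this case as well.

\begin{theorem}
\label{thm.symmetry}
If $r$ is an odd multiple of $2^{4b+2}$, then no $\EITFF_\bbR(2r,r,8b+6)$ is totally symmetric.
\end{theorem}

\begin{proof}
For an EITFF, equality holds in~\eqref{eq.anticommutator}, and so $R_iR_j+R_jR_i=-\frac2{n-1}I$.
The span $\calV$ of the reflections thus has an inner product given by $XY+YX=2\ip{X}{Y}I$, in which they form a regular simplex.
Its dimension is $m:=n-1=8b+5$.
Take an orthonormal basis $(X_i)_{i=1}^m$ for $\calV$ in which $X_1$ is a multiple of $R_1-R_2$.
Its members are anticommuting symmetric involutions.
Since $m\equiv1\bmod4$, their product $\Omega$ is a symmetric involution that commutes with all of $\calV$.

Suppose that an orthogonal matrix $U$ realizes the transposition $(12)$.
Conjugation by $U$ negates $X_1$ and fixes the other $X_i$, and so $U\Omega U^*=-\Omega$.
Hence $\ker(\Omega-I)$ has dimension $r$.
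Restricting $\calV$ to it and applying Lemma~\ref{lem.ALP} gives $8b+5\leq\rho_\bbR(\frac r2)+1=8b+3$, a contradiction.
\end{proof}

\section{Isolating Radon--Hurwitz EITFFs}

We now let $d$ exceed $2r$, and give two obstructions.
The first comes from testing tightness on a vector that is orthogonal to two of the subspaces.
No such vector exists when $d=2r$, and this is what produces a gap.

\begin{lemma}
\label{lem.three}
Every $\EITFF_\bbF(d,r,n)$ with $d>2r$ satisfies
\begin{equation}
\label{eq.three}
\frac{a}{n-2}\leq1-\frac{2\sigma^2}{1+\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Here $n\geq x>2$ and $\sigma<1$.
For $j\geq3$, multiply the $(1,2)$ instance of~\eqref{eq.pair sum} by $\Phi_j^*$ and $\Phi_j$ to get
\begin{equation*}
2\sigma^2I\preceq(1+\sigma)(I-\Phi_j^*N_{12}\Phi_j).
\end{equation*}
Thus $\norm{\Phi_j^*N_{12}}_\op^2$ is at most the right-hand side of~\eqref{eq.three}.
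Since $d>2r$, there is a unit vector $v$ with $N_{12}v=v$, and
\begin{equation*}
a=\sum_{j=1}^n\ip{v}{\Pi_jv}=\sum_{j=3}^n\norm{\Phi_j^*N_{12}v}^2.
\end{equation*}
Bounding each of these $n-2$ terms gives~\eqref{eq.three}.
\end{proof}

The second obstruction involves only four subspaces and does not require tightness.
Its proof starts from the coordinates used in Lemma~4.5 of~\cite{IversonO25}.

\begin{lemma}
\label{lem.four}
If $d<\frac52r$, then any four equi-isoclinic subspaces of $\bbF^d$ of dimension $r$ have $\sigma^2\geq\frac13$.
\end{lemma}

\begin{proof}
We may assume that $\bbF=\bbC$ and $\sigma<1$, whence $d\geq2r$.
Also, $\sigma>0$ since $d<4r$.
Let $\beta:=\sqrt{1-\tau}$.
Choose the isometries so that $\Phi_1^*\Phi_j=\sigma I$ for $j\geq2$.
The columns of $\Phi_1$ and $\beta^{-1}(\Phi_2-\sigma\Phi_1)$ are then orthonormal.
In an orthonormal basis that begins with them,
\begin{equation*}
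\Phi_1=\begin{bmatrix}I\\0\\0\end{bmatrix},\qquad
\Phi_j=\begin{bmatrix}\sigma I\\\beta B_j\\Y_j\end{bmatrix},\quad j\in\set{2,3,4},
\end{equation*}
where $B_2=I$, $Y_2=0$, and each $Y_j$ has $d-2r$ rows.
Put
\begin{equation*}
E_j:=I-B_j^*B_j=\beta^{-2}Y_j^*Y_j\succeq0,\qquad\calD_j:=\ker E_j.
\end{equation*}
Each $\calD_j$ has codimension at most $d-2r<\frac r2$ in $\bbC^r$, and so $\calD_3\cap\calD_4\neq\set{0}$.

Let $i,j\in\set{2,3,4}$ be distinct.
On $\calD_j=\ker Y_j$, the matrix $\Phi_i^*\Phi_j$ agrees with $\tau I+\beta^2B_i^*B_j$.
It multiplies inner products by $\tau$.
Expanding this statement and dividing by $\beta^2$ shows that for all $u,v\in\calD_j$,
\begin{multline}
\label{eq.four 1}
\tau\ip{B_iu}{B_jv}+\tau\ip{B_ju}{B_iv}\\
+\beta^2\ip{B_i^*B_ju}{B_i^*B_jv}=\tau\ip{u}{v}.
\end{multline}
For $i\in\set{3,4}$, the matrix $B_i$ is normal because $\Phi_2^*\Phi_i=\tau I+\beta^2B_i$ is a multiple of a unitary.
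As $\calD_2=\bbC^r$, the case $j=2$ of~\eqref{eq.four 1} thus reads
\begin{equation}
\label{eq.four 2}
\tau(B_i+B_i^*)=(2\tau-1)I+\beta^2E_i.
\end{equation}
Let $\kappa:=\frac{2\tau-1}{2\tau}$.
For $i\in\set{3,4}$, every unit vector $v\in\calD_i$ has
\begin{equation}
\label{eq.four 3}
\norm{B_iv}=\norm{B_i^*v}=1,\qquad\real\ip{v}{B_iv}=\kappa.
\end{equation}

We claim that $\calD_3\cap\calD_4$ contains an eigenvector of $B_3$.
By normality and~\eqref{eq.four 3}, $\calD_3$ is spanned by eigenvectors of $B_3$ whose eigenvalues are unimodular with real part $\kappa$.
So if a nonzero $w\in\calD_3\cap\calD_4$ is not itself an eigenvector, then $w=u+v$ for nonzero orthogonal $u,v\in\calD_3$ with $B_3u=\overline{z}u$ and $B_3v=zv$, where $z\notin\bbR$.
Applying~\eqref{eq.four 1} with $(i,j)=(4,3)$, and then~\eqref{eq.four 2}, gives
\begin{align*}
0&=\tau z\ip{u}{(B_4+B_4^*)v}+\beta^2z^2\ip{u}{(I-E_4)v}\\
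&=\beta^2z(1-z)\ip{u}{E_4v}.
\end{align*}
Thus $\ip{u}{E_4v}=0$, and so
$0=\ip{w}{E_4w}=\ip{u}{E_4u}+\ip{v}{E_4v}$.
Since $E_4\succeq0$, this implies $v\in\calD_4$, proving the claim.

Let $v$ be a unit such eigenvector.
Then $\norm{B_4^*B_3v}=\norm{B_4^*v}=1$, and so~\eqref{eq.four 1} with $u=v$ gives $\real\ip{B_3v}{B_4v}=\kappa$.
Together with~\eqref{eq.four 3}, this yields
\begin{equation*}
0\leq\norm{v+B_3v+B_4v}^2=3+6\kappa=9-\tfrac3\tau.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}
\label{thm.gap}
If an $\EITFF_\bbF(d,r,n)$ exists and $x=d/r$ lies in $(2,\frac52)$, then
\begin{equation}
\label{eq.gap}
n\geq8,\qquad2+\frac1{x+2\sqrt{x}}<x\leq\frac{3n}{n+2}.
\end{equation}
Consequently, if $r<d\leq2.19r$, or if $r<d<\frac52r$ and $n\leq7$, then an $\EITFF_\bbF(d,r,n)$ exists if and only if~\eqref{eq.characterization} holds.
\end{theorem}

\begin{proof}
Such an EITFF is nontrivial, and so $n\geq x+2>4$.
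Lemma~\ref{lem.four} gives $\tau\geq\frac13$, which by~\eqref{eq.parameters} means $x\leq\frac{3n}{n+2}$.
The right-hand side of~\eqref{eq.three} decreases in $\sigma$, and equals $1/\sqrt3$ at $\sigma=1/\sqrt3$.
Thus,
\begin{equation*}
\frac{n+2}{3(n-2)}\leq\frac{1+(n-1)\tau}{n-2}\leq\frac1{\sqrt3}<\frac35,
\end{equation*}
which forces $n\geq8$.

Next, \eqref{eq.parameters} gives
\begin{equation*}
1-\tau=\tfrac{a(x-1)}{n-1},\qquad x(1+\tau)-2=\tfrac{(n-2)(x-1)}{n-1},
\end{equation*}
and so~\eqref{eq.three} can be written as
\begin{equation*}
\frac{1-\sigma^2}{x(1+\sigma^2)-2}\leq\frac{(1-\sigma)(1+2\sigma)}{1+\sigma}.
\end{equation*}
That is, $x(1+\sigma^2)-2\geq1+\frac{\sigma^2}{1+2\sigma}$, or equivalently,
\begin{equation*}
3-x\leq\sigma^2\bigl(x-\tfrac1{1+2\sigma}\bigr).
\end{equation*}
This right-hand side is strictly increasing in $\sigma$, and $\sigma<x^{-1/2}$ by~\eqref{eq.parameters}.
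Hence $3-x<1-(x+2\sqrt{x})^{-1}$, completing~\eqref{eq.gap}.

If $2<x\leq2.19$, then $(x-2)(x+2\sqrt{x})<0.19\cdot5.19<1$, contrary to~\eqref{eq.gap}.
No EITFF has $1<x<2$.
Under either hypothesis of the final claim, only $x=2$ remains, and that case is the theorem of~\cite{FickusGI25}, which is also contained in Theorem~\ref{thm.optimal}.
\end{proof}

\begin{remark}
An $\EITFF_\bbR(5,2,5)$ exists~\cite{EtTaoui06,FickusIJM24}.
It has $\sigma=\frac12$ and attains equality in~\eqref{eq.three}.
It also shows that $d<\frac52r$ cannot be relaxed to $d\leq\frac52r$ in Lemma~\ref{lem.four} or Theorem~\ref{thm.gap}.
For comparison with~\cite{IversonO25}, which treats $d=2r+1$ with $\bbF=\bbR$ and $r$ even, Theorem~\ref{thm.gap} excludes $d=2r+k$ over both fields for every $k\geq1$ and every $r\geq6k$.
\end{remark}

\section{Characterizing EITFFs with at Most Six Subspaces}

Up to Naimark complements, Theorem~\ref{thm.gap} leaves only one interval of ratios undecided when $n\leq6$, namely $\frac52\leq x<3$ with $n=6$.
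There we exploit the fact that the projections of two complementary triples add up to a multiple of the identity.

\begin{lemma}
\label{lem.six}
If an $\EITFF_\bbF(d,r,6)$ has $\frac52\leq x<3$, then either $x=\frac83$, or $x=\frac52$ and $\rho_\bbF(\frac r2)\geq3$.
\end{lemma}

\begin{proof}
Let $k:=d-2r$, and write $x=\frac3{1+\gamma}$ where $0<\gamma\leq\frac15$.
By~\eqref{eq.parameters},
\begin{equation}
\label{eq.six parameters}
a=2(1+\gamma),\qquad\tau=\tfrac{1+2\gamma}5,\qquad\tfrac kr=\tfrac{1-2\gamma}{1+\gamma}.
\end{equation}

Consider first the triple $(\calU_1,\calU_2,\calU_3)$.
Choose its isometries so that $\Phi_3^*\Phi_1=\Phi_3^*\Phi_2=\sigma I$, and write $\Phi_1^*\Phi_2=\sigma H$ with $H$ unitary.
Lemma~\ref{lem.pair} gives
\begin{equation}
\label{eq.N}
N_{ij}=I-\tfrac1{1-\tau}(\Pi_i-\Pi_j)^2,
\end{equation}
and so
\begin{equation}
\label{eq.Delta}
(1-\tau)\Phi_3^*N_{12}\Phi_3=(1-3\tau)I+\sigma^3(H+H^*).
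\end{equation}
To each of the $r$ complex eigenvalues $h$ of $H$, associate
\begin{equation*}
e:=2\sigma^3\real h,\qquad\delta:=1-3\tau+e.
\end{equation*}
The numbers $\delta$ are the eigenvalues of~\eqref{eq.Delta}, so at most $k$ of them are nonzero.
Since $k<r$, one of them vanishes, and hence $0\geq1-3\sigma^2-2\sigma^3=(1-2\sigma)(1+\sigma)^2$.
This gives $\sigma\geq\frac12$, which is an instance of the spark bound~\cite{IversonO25}.
Therefore
\begin{equation}
\label{eq.gamma range}
\tfrac18\leq\gamma\leq\tfrac15.
\end{equation}

Let $G:=[\Phi_i^*\Phi_j]_{i,j=1}^3$.
Diagonalizing $H$ over $\bbC$ splits $G-I$ into $r$ blocks
\begin{equation*}
\sigma\begin{bmatrix}0&h&1\\\overline{h}&0&1\\1&1&0\end{bmatrix},
\end{equation*}
with characteristic polynomials $t^3-3\tau t-e$.
The power sums of the three roots of such a polynomial satisfy $p_0=3$, $p_1=0$, $p_2=6\tau$ and $p_{m+3}=3\tau p_{m+1}+ep_m$.
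Thus,
\begin{gather*}
p_3=3e,\qquad p_4=18\tau^2,\qquad p_5=15\tau e,\\
p_6=54\tau^3+3e^2,\qquad p_7=63\tau^2e.
\end{gather*}
Let $q_m(e)$ be the sum of $(t-\gamma)^m$ over these roots.
By the binomial theorem,
\begin{align*}
q_3(e)&=3e-18\gamma\tau-3\gamma^3,\\
q_7(e)&=-21\gamma e^2+(63\tau^2+315\gamma^2\tau+105\gamma^4)e\\
&\qquad-378\gamma\tau^3-630\gamma^3\tau^2-126\gamma^5\tau-3\gamma^7.
\end{align*}
The eigenvalues of $G$ are those of $\Pi_1+\Pi_2+\Pi_3$ together with $3r-d=\frac{3r\gamma}{1+\gamma}$ further zeros.
For odd $m$, the matrix $M:=\Pi_1+\Pi_2+\Pi_3-(1+\gamma)I$ thus satisfies
\begin{equation}
\label{eq.trace}
\Tr(M^m)=\sum_eq_m(e)+3r\gamma(1+\gamma)^{m-1}.
\end{equation}

Now repeat this with $(\calU_4,\calU_5,\calU_6)$.
Since $a=2(1+\gamma)$, doing so replaces $M$ with $-M$.
Let $\avg$ denote the average over the $2r$ values of $e$ that arise from both triples.
Adding the two instances of~\eqref{eq.trace} and using $(1+\gamma)^2=5\tau+\gamma^2$ gives
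\begin{equation*}
\avg q_3=-3\gamma(5\tau+\gamma^2),\qquad
\avg q_7=-3\gamma(5\tau+\gamma^2)^3.
\end{equation*}
As $\gamma\neq0$, we can solve these in turn to get
\begin{equation*}
\avg e=\gamma\tau,\qquad
\avg e^2=\tfrac17(20\tau^3-30\gamma^2\tau^2+8\gamma^4\tau).
\end{equation*}
Substituting $\tau=\frac15(1+2\gamma)$ then yields
\begin{align*}
\avg\delta&=\tfrac15(1-2\gamma)(2-\gamma),\\
\avg\delta^2&=\tfrac1{175}(1-2\gamma)(32-52\gamma+138\gamma^2+20\gamma^3-40\gamma^4).
\end{align*}
At most $2k$ of the $2r$ numbers $\delta$ are nonzero.
By the Cauchy--Schwarz inequality and~\eqref{eq.six parameters},
\begin{align}
\nonumber
0&\leq\avg\delta^2-\tfrac rk(\avg\delta)^2\\
\label{eq.factored}
&=\tfrac1{175}(1-2\gamma)(4-\gamma^2)(1-5\gamma)(1-8\gamma).
\end{align}
In view of~\eqref{eq.gamma range}, $\gamma$ is $\frac18$ or $\frac15$.
That is, $x$ is $\frac83$ or $\frac52$.

Suppose that $x=\frac52$, so that $r=2k$ and $\tau=\frac7{25}$.
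Equality holds in~\eqref{eq.factored}, and so each triple contributes exactly $k$ nonzero numbers $\delta$, all equal to $\frac rk\avg\delta=\frac{54}{125}$.
By~\eqref{eq.Delta}, $N_{12}\Phi_3$ has $k$ nonzero singular values, each with square $\frac35$.
As $N_{12}$ has rank $k$, this means $N_{12}\Pi_3N_{12}=\frac35N_{12}$.
Since $\Pi_1N_{12}=0$, \eqref{eq.N} now gives
\begin{equation*}
N_{12}N_{13}N_{12}=N_{12}-\tfrac1{1-\tau}N_{12}\Pi_3N_{12}=\tfrac16N_{12}.
\end{equation*}
The labeling of the subspaces was arbitrary.
The images of $(N_{1j})_{j=2}^6$ are therefore five subspaces of dimension $k$ with $\mu^2=\frac16$.
They lie in $\calU_1^\perp$, which has dimension $3k$, and so they attain~\eqref{eq.Welch} there.
Their Naimark complement is an $\EITFF_\bbF(2k,k,5)$, and thus $5\leq\rho_\bbF(k)+2$.
\end{proof}

To see that this last condition is sufficient, we need one example, which we have not found in the literature.
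We obtain it by applying the orbit construction of~\cite{ConwayHS96,FickusIJM24} to the double cover of the alternating group $\mathrm{A}_6$.

\begin{lemma}
\label{lem.10 4 6}
An $\EITFF_\bbC(10,4,6)$ exists.
\end{lemma}

\begin{proof}
The group $L:=\mathrm{SL}(2,9)$ acts doubly transitively on $[6]$ through $L/\set{\pm I}\cong\mathrm{A}_6$.
Its only involution is $-I$.
So the stabilizer $L_1$ of $1$ is the binary icosahedral group, and the stabilizer $L_{12}$ of both $1$ and $2$ is a binary tetrahedral subgroup of it.

Let $\pi$ be the principal series representation of $L$ induced from a faithful character of the multiplicative group of the field with nine elements.
It is irreducible of degree $10$~\cite[\S5.2]{FultonH91}, and we take it to be unitary.
Regard $L_1$ as a subgroup of $\mathrm{SU}(2)$, and let $\pi_m$ be the restriction to $L_1$ of the irreducible representation of $\mathrm{SU}(2)$ of degree $m$.
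This is irreducible for $m\leq6$, and has character $\sin(m\theta)/\sin\theta$ at an element with eigenvalues $\exp(\pm\mathrm{i}\theta)$.
We record some character values by element order:
\begin{equation*}
\begin{array}{c|ccccccc}
\text{order}&1&2&3&4&6&5,10&8\\\hline
\pi&10&-10&1&0&-1&0&\pm\sqrt2\\
\pi_4\oplus\pi_6&10&-10&1&0&-1&0&\\
\pi_4|_{L_{12}}&4&-4&1&0&-1&&\\
\pi_2|_{L_{12}}&2&-2&-1&0&1&&
\end{array}
\end{equation*}
The first two rows show that $\pi$ restricts to $\pi_4\oplus\pi_6$ on $L_1$.
The last two show that $\pi_4$ restricts to $(\pi_2\otimes\omega)\oplus(\pi_2\otimes\overline{\omega})$ on $L_{12}$, where $\omega$ is a linear character of order $3$.
These two summands are irreducible, inequivalent, and complex conjugate to each other.

Let $\calU_1\subseteq\bbC^{10}$ be the subspace that carries $\pi_4$, and let $\calU_{g(1)}:=\pi(g)\calU_1$ for $g\in L$.
By Schur's lemma, $\sum_{i=1}^6\Pi_i$ is a multiple of $I$.
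The self-adjoint operator $\Pi_1\Pi_2\Pi_1$ commutes with $\pi(L_{12})$, so it acts by a real scalar on each of the two summands of $\calU_1$.
Since $\pi$ has a real character, some antiunitary $J$ commutes with $\pi(L)$.
It carries each subrepresentation of a subgroup to a copy of its conjugate.
Hence $J$ preserves $\calU_1$, and so every $\calU_i$, and it interchanges the two summands of $\calU_1$.
As $J$ commutes with $\Pi_1\Pi_2\Pi_1$, the two scalars agree.
By double transitivity, the six subspaces are equi-isoclinic.
\end{proof}

\begin{theorem}
\label{thm.six}
Let $n\leq6$ and $y:=\min\set{\frac dr,n-\frac dr}$.
A nontrivial $\EITFF_\bbF(d,r,n)$ exists if and only if one of the following holds:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
$y=2$ and $4\leq n\leq\rho_\bbF(r)+2$.
\item
$n=5$ and $y=\frac52$.
\item
$n=6$ and $y\in\set{\frac83,3}$.
\item
$n=6$, $y=\frac52$, and $r$ is divisible by $4$ if $\bbF=\bbC$, or by $8$ if $\bbF=\bbR$.
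\end{enumerate}
\end{theorem}

\begin{proof}
Taking Naimark complements, we may assume that $x=y$, so that a nontrivial EITFF has $2\leq x\leq\frac n2$.
If $x<\frac52$, then Theorem~\ref{thm.gap} shows that existence is equivalent to (a).
Otherwise $(n,x)=(5,\frac52)$, or $n=6$ and $\frac52\leq x\leq3$.
Lemma~\ref{lem.six} then shows that (b), (c) or (d) is necessary, since by~\eqref{eq.RH number} the divisibility in (d) is equivalent to $\rho_\bbF(\frac r2)\geq3$.

Conversely, real EITFFs exist when $(d,r,n)$ is $(5,2,5)$~\cite{EtTaoui06}, $(8,3,6)$~\cite{IversonKM21,FickusIJM24} or $(3,1,6)$, the last being the diagonals of an icosahedron.
Their direct sums give all integer pairs $(d,r)$ in (b) and (c), over both fields.
For (d), take direct sums of the $\EITFF_\bbC(10,4,6)$ of Lemma~\ref{lem.10 4 6}, or of the resulting $\EITFF_\bbR(20,8,6)$.
\end{proof}

\begin{remark}
Iverson and O~\cite{IversonO25} ask whether there is an EITFF for which $(d/r,n)$ is $(\frac{27}7,6)$ or $(\frac{32}{11},8)$, these being the undecided points at which the spark and Welch bounds meet.
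The first has $y=\frac{15}7$, and so does not occur.
Our results do not decide the second.
\end{remark}

\section{Conclusions and Future Work}

The EITFFs characterized in~\cite{FickusGI25} are bordered by two gaps.
With more than $\rho_\bbF(r)+2$ subspaces, the optimal value of $\mu^2$ jumps to $\frac12$.
With a slightly larger ambient dimension, no EITFF exists for any number of subspaces.

Two problems stand out.
First, we showed that the optimal value of $\mu^2$ stays at $\frac12$ through $n=2\rho_\bbF(r)+2$, but proved that it rises immediately afterward only when $\rho_\bbF(r)\leq2$.
Does it do so for every $r$?
Second, is there any EITFF with $2<d/r<\frac52$?
By Theorem~\ref{thm.gap}, the infimum of the ratios $d/r>2$ of EITFFs lies between $2.19$ and $\frac52$, and any example below $\frac52$ has at least eight subspaces.

\appendix

\begin{proof}[Proof of Lemma~\ref{lem.pair}]
By the singular value decomposition, we can choose the isometries so that $\Phi_i^*\Phi_j$ is diagonal with entries $s_1,\dotsc,s_r\in[0,s]$.
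Since $s<1$, the $l$th columns of $\Phi_i$ and $\Phi_j$ span a plane.
These $r$ planes are mutually orthogonal and sum to $\calU_i+\calU_j$, which gives the rank of $N_{ij}$.
On the $l$th plane, $\Pi_i$ and $\Pi_j$ project onto two lines whose angle has cosine $s_l$.
There, $\Pi_i+\Pi_j$ has eigenvalues $1\pm s_l$, and $(\Pi_i-\Pi_j)^2=(1-s_l^2)I$.
Both projections vanish on the image of $N_{ij}$, and the claims follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams62}
J.~F.~Adams, Vector fields on spheres, Ann.\ of Math.\ 75 (1962) 603--632.

\bibitem{AdamsLP65}
J.~F.~Adams, P.~D.~Lax, R.~S.~Phillips, On matrices whose real linear combinations are nonsingular, Proc.\ Amer.\ Math.\ Soc.\ 16 (1965) 318--322; correction, 17 (1966) 945--947.

\bibitem{Au-Yeung71}
Y.-H.~Au-Yeung, On matrices whose nontrivial real linear combinations are nonsingular, Proc.\ Amer.\ Math.\ Soc.\ 29 (1971) 17--22.

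\bibitem{CalderbankTX15}
R.~Calderbank, A.~Thompson, Y.~Xie, On block coherence of frames, Appl.\ Comput.\ Harmon.\ Anal.\ 38 (2015) 50--71.

\bibitem{ConwayHS96}
J.~H.~Conway, R.~H.~Hardin, N.~J.~A.~Sloane, Packing lines, planes, etc.: packings in Grassmannian spaces, Exp.\ Math.\ 5 (1996) 139--159.

\bibitem{DhillonHST08}
I.~S.~Dhillon, R.~W.~Heath Jr., T.~Strohmer, J.~A.~Tropp, Constructing packings in Grassmannian manifolds via alternating projection, Exp.\ Math.\ 17 (2008) 9--35.

\bibitem{EldarKB10}
Y.~C.~Eldar, P.~Kuppinger, H.~B\"olcskei, Block-sparse signals: uncertainty relations and efficient recovery, IEEE Trans.\ Signal Process.\ 58 (2010) 3042--3054.

\bibitem{EtTaoui06}
B.~Et-Taoui, Equi-isoclinic planes of Euclidean spaces, Indag.\ Math.\ 17 (2006) 205--219.

\bibitem{FickusGI25}
M.~Fickus, E.~Gomez-Leos, J.~W.~Iverson, Radon--Hurwitz Grassmannian codes, arXiv:2404.06417 (2024).

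\bibitem{FickusIJM24}
M.~Fickus, J.~W.~Iverson, J.~Jasper, D.~G.~Mixon, Totally symmetric Grassmannian codes, arXiv:2406.19542 (2024).

\bibitem{FultonH91}
W.~Fulton, J.~Harris, Representation Theory: A First Course, Springer, 1991.

\bibitem{Hoggar77}
S.~G.~Hoggar, New sets of equi-isoclinic $n$-planes from old, Proc.\ Edinburgh Math.\ Soc.\ 20 (1977) 287--291.

\bibitem{IversonKM21}
J.~W.~Iverson, E.~J.~King, D.~G.~Mixon, A note on tight projective 2-designs, arXiv:2101.11756 (2021).

\bibitem{IversonO25}
J.~W.~Iverson, K.~R.~O, Dimension-counting bounds for equi-isoclinic subspaces, arXiv:2511.20642 (2025).

\bibitem{LemmensS73b}
P.~W.~H.~Lemmens, J.~J.~Seidel, Equi-isoclinic subspaces of Euclidean spaces, Indag.\ Math.\ 35 (1973) 98--107.

\bibitem{Rankin55}
R.~A.~Rankin, The closest packing of spherical caps in $n$ dimensions, Proc.\ Glasgow Math.\ Assoc.\ 2 (1955) 139--144.

\bibitem{Welch74}
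L.~R.~Welch, Lower bounds on the maximum cross correlation of signals, IEEE Trans.\ Inform.\ Theory 20 (1974) 397--399.

\bibitem{Wolf63}
J.~A.~Wolf, Geodesic spheres in Grassmann manifolds, Illinois J.\ Math.\ 7 (1963) 425--446.

\bibitem{Wong61}
Y.-C.~Wong, Isoclinic $n$-planes in Euclidean $2n$-space, Clifford parallels in elliptic $(2n-1)$-space, and the Hurwitz matrix equations, Mem.\ Amer.\ Math.\ Soc.\ 41 (1961).

\end{thebibliography}

\end{document}
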